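\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools,eucal}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{recollection}[thm]{Recollection}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\FB}{\mathsf{FB}}
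\newcommand{\PrSM}{\mathcal{P}\mathsf{r}\mathcal{SM}}
\newcommand{\LS}{\widehat{\mathcal{S}}}
\newcommand{\LCat}{\widehat{\mathcal{C}\mathsf{at}}_{\infty}}
\newcommand{\MonCat}{\mathcal{M}\mathsf{on}\LCat}
\newcommand{\SSeq}{\Sigma\mathrm{Seq}}
\newcommand{\SB}{\SSeq_{\mathrm{B}}}
\newcommand{\SH}{\SSeq_{\mathrm{H}}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\iEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A direct comparison of composition products]
{A direct comparison of Brantner's and Haugseng's composition products}
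\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short $\infty$-categorical proof of Arakawa's theorem that
Brantner's and Haugseng's monoidal $\infty$-categories of symmetric
sequences are naturally equivalent. We deduce it from a uniqueness theorem:
up to equivalence, only one functorial monoidal structure on symmetric
sequences is given on objects by the classical formula. The main tool is the
Yoneda lemma, and no rectification to model categories is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A one-colored operad is a monoid for the composition product of symmetric
sequences. The same sentence defines enriched $\infty$-operads, once the
composition product has been promoted to a monoidal structure on an
$\infty$-category. The formula for the product is classical, so the work lies
in supplying the coherence data.

There are two standard ways to do this for a presentably symmetric monoidal
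$\infty$-category $\cC$. Brantner \cite{Bra17} identifies symmetric sequences
with endomorphisms of the free $\cC$-algebra on one generator, and composes
endomorphisms. Haugseng \cite{Haug22} uses a Day convolution over a category
of forests; the monoids for his product are the one-colored enriched
$\infty$-operads of Chu--Haugseng \cite{CH20}. Write $\SB(\cC)^{\circ}$ and
$\SH(\cC)^{\circ}$ for the resulting monoidal $\infty$-categories. This paper
gives a new proof of the following theorem of Arakawa
\cite[Theorem A]{Ara26a}.

\begin{customthm}{A}[Theorem \ref{thm:main}]\label{thm:A}
The monoidal $\infty$-categories $\SB(\cC)^{\circ}$ and $\SH(\cC)^{\circ}$
are equivalent, naturally in $\cC$.
\end{customthm}

Arakawa presents $\cC$ by a model category and shows that both sides are
monoidal localizations of the strict composition product on cofibrant
symmetric sequences. He then appeals to a second paper \cite{Ara26b}, which
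exhibits the $\infty$-category of all $\cC$ as a localization of a category
of symmetric monoidal model categories. He notes that he knows no direct
$\infty$-categorical argument, and to our knowledge his is the only proof so
far.

We show instead that the coherence data need not be examined at all.

\begin{customthm}{B}[Theorem \ref{thm:unique}]\label{thm:B}
Up to natural monoidal equivalence, there is at most one monoidal structure
$\circ$ on symmetric sequences in $\cC$ which is functorial in $\cC$ and for
which there exist equivalences
\[
(c,\emptyset,\emptyset,\dots)\circ F\simeq
\Bigl(\coprod_{n\geq0}\bigl(c^{\otimes n}\otimes F(n)\bigr)_{h\Sigma_n},
\emptyset,\emptyset,\dots\Bigr)
\]
for all objects $c\in\cC$ and all symmetric sequences $F$ in $\cC$.
\end{customthm}

The displayed equivalences are not required to be natural or coherent, so the
hypothesis is easy to check in both models.

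The proof imitates a fact about commutative rings: the natural self-maps of
the underlying set of an $R$-algebra are the polynomials over $R$, and they
compose by substitution. To identify a functorial monoid with the monoid of
polynomials, one should therefore make it act on the forgetful functor. In
our setting the action is already there. The sequences concentrated in arity
zero form a copy of $\cC$, and by hypothesis they form a right ideal.
Restricting a multiplication to an ideal takes no new coherence data, and the
Yoneda lemma then identifies the core of our monoidal $\infty$-category with
an endomorphism monoid. The noninvertible morphisms are recovered by
replacing $\cC$ with $\Fun([n],\cC)$.

Several ingredients are well known. Viewing polynomials as operations on
rings goes back at least to Tall--Wraith \cite{TW70}; see also \cite{BW05}.
Viewing symmetric sequences as functors is Joyal's theory of analytic functors
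\cite{Joy86}, developed over spaces in \cite{GHK22}. The description by
endomorphisms which Brantner generalized is attributed to Carboni in
\cite{Kel05}. The action on sequences of arity zero is classical, and Haugseng
uses it to define algebras over enriched $\infty$-operads \cite{Haug19}.
Lemma \ref{lem:sq} is a special case of a theorem of Abell\'an \cite{Abe23}
conjectured by Gaitsgory--Rozenblyum; we include a direct proof. There are
also other comparisons involving Brantner's approach: Blans--Blom
\cite[Proposition 2.47]{BB26} identify his product with one of their own for
localizations of spectra, and Zetto \cite{Zet26} compares its colored version
over spaces with Lurie's $\infty$-operads. From \cite{Ara26a} we take only
the setup needed to state Theorem \ref{thm:A}.

\subsection*{Organization of the paper}

Section \ref{sec:statement} recalls the two models and formulates both
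theorems. Section \ref{sec:cores} reduces the problem to cores, and Section
\ref{sec:end} solves it there. Section \ref{sec:models} checks the hypothesis
of Theorem \ref{thm:B} for the two models, and Section \ref{sec:proof}
assembles the proofs.

\subsection*{Notation and convention}
\begin{itemize}
\item Our terminology is that of \cite{HA}. We write $\cS$ for the
$\infty$-category of small spaces, and $\LS$ and $\LCat$ for those of large
spaces and large $\infty$-categories.
\item The \textbf{core} of an $\infty$-category $E$ is its maximal
subgroupoid $E^{\simeq}$. For a functor $V$ with values in $\LCat$, the
functor $V^{\simeq}$ is formed pointwise.
\item $\PrSM$ is the $\infty$-category of presentably symmetric monoidal
$\infty$-categories and colimit-preserving symmetric monoidal functors. Its
$(\infty,2)$-categorical enhancement $\PrSM^{(2)}$ has mapping
$\infty$-categories $\Fun^{\otimes,L}(\cC,\cD)$.
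\item We put $\cY=\Fun(\PrSM,\LS)$ and $h^{\cC}=\Map(\cC,-)\in\cY$. Since
$\PrSM$ is essentially large, $\cY$ is a presheaf $\infty$-category in the
next universe. In particular, it is cartesian closed.
\item For $\cC\in\PrSM$, we write $\cC^{[n]}\in\PrSM$ for $\Fun([n],\cC)$
with the pointwise tensor product.
\item A \textbf{monoid} in an $\infty$-category with finite products is a
simplicial object whose Segal maps $M_n\to M_1^{n}$ are equivalences for all
$n\geq0$. Monoids in $\LCat$ form the $\infty$-category $\MonCat$ of large
monoidal $\infty$-categories. Thus a functor $\PrSM\to\MonCat$ is the same as
a monoid in $\Fun(\PrSM,\LCat)$.
\item $\FB$ is the groupoid of finite sets and bijections.
\end{itemize}

\section{Stating the main results}\label{sec:statement}

For $\cC\in\PrSM$, let $\SSeq(\cC)=\Fun(\FB,\cC)$ be the $\infty$-category of
\textbf{symmetric sequences}. It is a functor of $\cC$ by postcomposition.
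This section introduces the two monoidal structures on it, after some common
notation.

\begin{notation}
For $F\in\SSeq(\cC)$ and $c\in\cC$, we set
\[
F\ang{c}=\colim_{S\in\FB}c^{\otimes S}\otimes F(S)
\simeq\coprod_{n\geq0}\bigl(c^{\otimes n}\otimes F(n)\bigr)_{h\Sigma_n}.
\]
Every morphism $f\colon\cC\to\cD$ of $\PrSM$ satisfies
\begin{equation}\label{eq:preserve}
f(F\ang{c})\simeq(fF)\ang{fc}.
\end{equation}
We write $\iota\colon\cC\to\SSeq(\cC)$ for the functor
$c\mapsto(c,\emptyset,\emptyset,\dots)$. It is fully faithful and natural in
$\cC$.
\end{notation}

\begin{recollection}\label{rec:free}
We use three standard facts about $\PrSM$.
\begin{enumerate}
\item The coproduct in $\PrSM$ is the tensor product of presentable
$\infty$-categories \cite[Proposition 3.2.4.7]{HA}.
\item For every small $\infty$-category $K$, the functor
$\cC\mapsto\Fun(K,\cC)^{\simeq}$ is corepresentable. The corepresenting object
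consists of the presheaves on the free symmetric monoidal $\infty$-category on
$K$, with Day convolution \cite[\S3.1.3, \S4.8.1]{HA}. When $K$ is a point, we
denote it by $\cS[\X]$ and its universal object by $\X$. The underlying
$\infty$-category of $\cS[\X]$ is $\Fun(\FB,\cS)$, and
$\X^{\otimes S}\simeq\FB(S,-)$.
\item Let $\cC[\X]=\cC\otimes\cS[\X]$, and let $i\colon\cC\to\cC[\X]$ be the
coproduct inclusion. The functor $\cC\otimes\Fun(\FB,\cS)\to\Fun(\FB,\cC)$
induced by $(c,G)\mapsto G(-)\cdot c$ is an equivalence, natural in $\cC$; see
\cite[Proposition 4.8.1.17]{HA}. We denote its inverse by
\[
\kappa\colon\SSeq(\cC)\xrightarrow{\ \simeq\ }\cC[\X].
\]
The co-Yoneda formula $F\simeq\colim_{S\in\FB}\FB(S,-)\cdot F(S)$ gives
\begin{equation}\label{eq:kappa}
\kappa(F)\simeq(iF)\ang{\X},\qquad\text{and in particular}\qquad
\kappa(\iota c)\simeq i(c).
\end{equation}
\end{enumerate}
\end{recollection}

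\subsection{Brantner's model}\label{subsec:B}

Let $\CAlg^{(2)}_{\cC}$ be the slice of $\PrSM^{(2)}$ under $\cC$.

\begin{defn}
\cite[\S4.1.2]{Bra17} The monoidal $\infty$-category $\SB(\cC)^{\circ}$
consists of the endomorphisms of $\cC[\X]$ in $\CAlg^{(2)}_{\cC}$. The product
of $\phi$ and $\psi$ is the composite $\phi\psi$, in which $\psi$ is applied
first.
\end{defn}

This is a functor of $\cC$ by base change. Precisely, following
\cite[\S1.1]{Ara26a}, consider the source projection
\[
\pi\colon\cE=\PrSM\times_{\PrSM^{(2)}}\Fun([1],\PrSM^{(2)})\to\PrSM.
\]
It is a cocartesian fibration with fibers $\CAlg^{(2)}_{\cC}$, and its
cocartesian edges are the pushout squares. It has the cocartesian section
$\sigma(\cC)=(i\colon\cC\to\cC[\X])$. Straightening \cite{AS22} turns
$(\pi,\sigma)$ into a functor from $\PrSM$ to pointed
$(\infty,2)$-categories. Taking endomorphisms of the base point gives
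\[
\SB(-)^{\circ}\colon\PrSM\to\MonCat.
\]

\subsection{Haugseng's model}

Haugseng characterizes $\SH(\cC)^{\circ}$ by describing algebras in it over a
non-symmetric $\infty$-operad $\mathcal{O}$. They are certain functors
$\mathcal{O}^{\otimes}\times_{\Del^{\op}}\Del^{\op}_{\mathbb{F}}
\to\cC^{\otimes}$, where $\Del_{\mathbb{F}}$ is a category of forests. We need
only the following basic properties of his construction.

\begin{thm}\label{thm:haug}
\cite[\S1 and \S4.2, in particular Corollary 4.2.9]{Haug22}
Haugseng's construction is a functor $\SH(-)^{\circ}\colon\PrSM\to\MonCat$
with the following properties.
\begin{enumerate}
\item There is an equivalence $\SH(\cC)\simeq\SSeq(\cC)$ natural in $\cC$.
\item Under this equivalence, the product is given by
\[
(G\circ F)(R)\simeq\colim_{f\colon R\to S}
\Bigl(\bigotimes_{s\in S}G(f^{-1}(s))\Bigr)\otimes F(S).
\]
The colimit is over the groupoid of finite sets $S$ equipped with a map from
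$R$.
\end{enumerate}
\end{thm}

As in \cite{Haug22,Ara26a}, the order of the factors is opposite to the
traditional one: $G\circ F$ is the result of substituting $G$ into $F$.

\subsection{Main results}

The theorem we are after reads as follows.

\begin{thm}\label{thm:main}
The functors $\SB(-)^{\circ}$ and $\SH(-)^{\circ}$ from $\PrSM$ to $\MonCat$
are equivalent.
\end{thm}

It will follow from a uniqueness result for the structures defined next.

\begin{defn}\label{def:comp}
A \textbf{composition product} is a functor $T\colon\PrSM\to\MonCat$, together
with an equivalence between its underlying functor $\PrSM\to\LCat$ and
$\SSeq$, such that the product $\circ$ of $T$ satisfies:
\begin{itemize}
\item[($\ast$)] For all $\cC\in\PrSM$, $c\in\cC$ and $F\in\SSeq(\cC)$, the
objects $\iota(c)\circ F$ and $\iota(F\ang{c})$ are equivalent.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:unique}
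Any two composition products are equivalent as functors $\PrSM\to\MonCat$. The
equivalence can be chosen so that its underlying natural transformation is
homotopic to the identity of $\SSeq$.
\end{thm}

\section{Reduction to cores}\label{sec:cores}

Let $\cF\subset\Fun(\PrSM,\LCat)$ be the full subcategory of functors
equivalent to $\cC\mapsto\Fun(K,\cC)$ for some small $\infty$-category $K$. It
contains $\SSeq$ and is closed under finite products, so every composition
product is a monoid in $\cF$. Here we show that passing to cores loses no
information about such monoids.

\begin{prop}\label{prop:cores}
The functor $(-)^{\simeq}\colon\cF\to\cY$ is fully faithful. Since it preserves
finite products, it also induces a fully faithful functor on monoids.
\end{prop}

Write $\mathrm{s}\LS$ and $\mathrm{ss}\LS$ for simplicial and bisimplicial
large spaces. Recall that the nerve $N\colon\LCat\to\mathrm{s}\LS$, given by
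$N(E)_n=\Map([n],E)$, is fully faithful, and that its left adjoint $\tau$
preserves finite products \cite{Rez01,JT07}. Every object of $\tau Y$ is
equivalent to the image of a point of $Y_0$. We need a bisimplicial version of
the full faithfulness of $N$. As mentioned in the introduction, it is known
even for $(\infty,2)$-categories \cite{Abe23}.

\begin{lem}\label{lem:sq}
The functor $\Sq\colon\LCat\to\mathrm{ss}\LS$ given by
$\Sq(E)_{m,n}=\Map([m]\times[n],E)$ is fully faithful.
\end{lem}

\begin{proof}
The diagonal functor $d^*\colon\mathrm{ss}\LS\to\mathrm{s}\LS$ has the right
adjoint $(d_*Z)_{m,n}=\Map(\Delta^m\times\Delta^n,Z)$, and $\Sq\simeq d_*N$.
So $\Sq$ has the left adjoint $\tau d^*$. Put $Y=d^*\Sq(E)$, so that
$Y_n=\Map([n]\times[n],E)$. The counit at $E$ is $\tau(p)$, where
$p\colon Y\to NE$ restricts along the diagonals $[n]\to[n]\times[n]$. We must
show that $\tau(p)$ is an equivalence.

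The maps $\max\colon[n]\times[n]\to[n]$ are natural in $[n]\in\Del$, and they
induce a section $s\colon NE\to Y$ of $p$. For an order-preserving map
$\phi\colon[n]\to[1]$, define $g_\phi\colon[n]\times[n]\to[n]\times[n]$ by
\[
g_\phi(j,k)=
\begin{cases}
(j,k)&\text{if }\phi(j)=0,\\
(\max(j,k),\max(j,k))&\text{if }\phi(j)=1.
\end{cases}
\]
This map preserves the order, because both formulas do and the first is
bounded above by the second. For every $\alpha\colon[m]\to[n]$ in $\Del$, we
have an equality of maps of posets
$g_\phi\circ(\alpha\times\alpha)=(\alpha\times\alpha)\circ g_{\phi\alpha}$.
Therefore $(y,\phi)\mapsto y\circ g_\phi$ defines a map of simplicial spaces
$H\colon Y\times\Delta^1\to Y$, which restricts to $\id_Y$ and $sp$ at the two
ends.

Applying $\tau$ to $H$ gives a natural transformation $\id\to\tau(s)\tau(p)$.
Its component at a point $y\in Y_0$ is the image of the edge
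$[1]\times[1]\xrightarrow{g_{\id}}[1]\times[1]\to[0]\xrightarrow{y}E$ of $Y$,
which is degenerate. So the natural transformation is invertible, and
$\tau(s)$ is inverse to $\tau(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cores}]
Let $\cQ\subset\Fun(\PrSM,\mathrm{ss}\LS)$ be the essential image of
postcomposition with $\Sq$. By Lemma \ref{lem:sq}, this postcomposition is an
equivalence $\Fun(\PrSM,\LCat)\simeq\cQ$. Under it, both of the functors
\[
r_1,r_2\colon\cQ\to\Fun(\PrSM,\mathrm{s}\LS),\qquad
r_1Z=Z_{\bullet,0},\quad r_2Z=Z_{0,\bullet}
\]
become postcomposition with $N$. Hence $r_1$ and $r_2$ are fully faithful.

For $V\in\cF$, define $\widetilde{V}\colon\PrSM\to\mathrm{ss}\LS$ by
\[
\widetilde{V}(\cC)_{m,n}=\Map\bigl([m],V(\cC^{[n]})\bigr).
\]
This is functorial in $V$. Moreover, each $\widetilde{V}$ lies in $\cQ$: for
$V=\Fun(K,-)$ we have $V(\cC^{[n]})\simeq\Fun([n],V(\cC))$ naturally in $\cC$
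and $[n]$, so that $\widetilde{V}\simeq\Sq\circ V$. The functor
$V\mapsto r_1\widetilde{V}\simeq N\circ V$ is fully faithful on $\cF$. By the
first paragraph, the same is then true of $V\mapsto\widetilde{V}$, and hence
of $V\mapsto r_2\widetilde{V}$.

Now $r_2\widetilde{V}\simeq\rho(V^{\simeq})$ naturally in $V$, where
$\rho\colon\cY\to\Fun(\PrSM,\mathrm{s}\LS)$ is defined by
$\rho(Y)(\cC)_n=Y(\cC^{[n]})$. Evaluation at $[0]$ is a left inverse of
$\rho$. For $V,W\in\cF$, consider the maps
\[
\Map(V,W)\to\Map(V^{\simeq},W^{\simeq})
\xrightarrow{\rho}\Map(\rho V^{\simeq},\rho W^{\simeq})
\xrightarrow{\ev_{[0]}}\Map(V^{\simeq},W^{\simeq}).
\]
The composite of the first two is an equivalence by the previous paragraph,
and the composite of the last two is the identity. By two-out-of-six, all
three are equivalences.
\end{proof}

\section{Composition products as endomorphism monoids}\label{sec:end}

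Let $A\in\cY$ be the functor $\cC\mapsto\cC^{\simeq}$. We describe the core of
an arbitrary composition product in terms of $A$ alone. For this we use the
universal property of endomorphism objects
\cite[\S4.7.1, Corollaries 4.7.1.40 and 4.7.1.41]{HA}. It says that the
internal mapping object from $A$ to itself is a monoid $\iEnd(A)$ in $\cY$, and
that a left action of a monoid $M$ on $A$ is classified by a map of monoids
$M\to\iEnd(A)$ whose underlying map is adjoint to the action map. A right
action is thus classified by a map to the reversed monoid $\iEnd(A)^{\rev}$.

\begin{prop}\label{prop:end}
For every composition product $T$, there is an equivalence of monoids
$\theta\colon T^{\simeq}\to\iEnd(A)^{\rev}$ in $\cY$. The homotopy class of
its underlying map $\SSeq^{\simeq}\to\iEnd(A)$ does not depend on $T$.
\end{prop}

\begin{proof}
Put $M=T^{\simeq}$. We begin by making $M$ act on $A$. Since $\iota$ is fully
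faithful, it induces a monomorphism $A\to M$; that is, it identifies each
$A(\cC)$ with a union of path components of $M(\cC)$. The right action of $M$
on itself is a simplicial object $[n]\mapsto M\times M^n$ lying over the
simplicial object $[n]\mapsto M^n$. Each simplicial operator either preserves
the first coordinate or multiplies it on the right by some of the others. By
($\ast$), the subobjects $A\times M^n$ are therefore stable under all
simplicial operators. (This is a condition on path components, so it can be
checked object by object.) These subobjects form a right action of $M$ on $A$.
Again by ($\ast$), the action map $a\colon A\times M\to A$ satisfies
\begin{equation}\label{eq:action}
a(c,F)\simeq F\ang{c}
\end{equation}
for each $\cC$, $c$ and $F$. Let $\theta\colon M\to\iEnd(A)^{\rev}$ be the map
of monoids classifying this action.

Next we compute the underlying map of $\theta$. By Recollection
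\ref{rec:free}, we have $A\simeq h^{\cS[\X]}$, so $h^{\cC}\times A$ is
corepresented by $\cC[\X]$ with universal element $(i,\X)$. The Yoneda lemma
gives an equivalence
\[
\iEnd(A)(\cC)\simeq\Map_{\cY}(h^{\cC}\times A,A)\simeq\cC[\X]^{\simeq}
\]
natural in $\cC$. For $F\in M(\cC)$, the point $\theta(F)$ is the
transformation $h^{\cC}\times A\to A$ which sends $(f\colon\cC\to\cD,\,d)$ to
$a(d,fF)$. By \eqref{eq:action} and \eqref{eq:kappa}, the corresponding object
of $\cC[\X]$ is
\[
a(\X,iF)\simeq(iF)\ang{\X}\simeq\kappa(F).
\]

Thus $\theta$ and $\kappa^{\simeq}$ are two natural transformations
$\SSeq(\cC)^{\simeq}\to\cC[\X]^{\simeq}$ which take equivalent values on every
object. Their source is corepresentable, by Recollection \ref{rec:free}(2) with
$K=\FB$. They take equivalent values on its universal element, so they are
homotopic by the Yoneda lemma. Both claims follow, because $\kappa^{\simeq}$ is
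an equivalence and does not depend on $T$.
\end{proof}

\section{Closer look at the two models}\label{sec:models}

It remains to see that the two constructions of Section \ref{sec:statement}
fit Definition \ref{def:comp}.

\begin{prop}\label{prop:models}
Both $\SB(-)^{\circ}$ and $\SH(-)^{\circ}$ are composition products.
\end{prop}

For Brantner's model, we first identify the underlying functor.

\begin{lem}\label{lem:ev}
Evaluation at $\X$ is an equivalence $\ev_{\X}\colon\SB(\cC)\to\cC[\X]$,
natural in $\cC\in\PrSM$.
\end{lem}

\begin{proof}
For $\cD\in\CAlg^{(2)}_{\cC}$, the $\infty$-category
$\CAlg^{(2)}_{\cC}(\cC[\X],\cD)$ is the fiber of
$\Fun^{\otimes,L}(\cC[\X],\cD)\to\Fun^{\otimes,L}(\cC,\cD)$ over the structure
map. Applying $\Map([n],-)$ to the functor
$\ev_{\X}\colon\CAlg^{(2)}_{\cC}(\cC[\X],\cD)\to\cD$ therefore gives the
evaluation map
\[
\Map_{\PrSM_{\cC/}}(\cC[\X],\cD^{[n]})\to(\cD^{[n]})^{\simeq}.
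\]
This is an equivalence by Recollection \ref{rec:free}. So $\ev_{\X}$ is an
equivalence, and we may take $\cD=\cC[\X]$.

To prove naturality, we rewrite base change as restriction. Put
$\cI_{\cC}=\PrSM_{\cC/}$, and let $\Gamma(\cC)$ be the $(\infty,2)$-category
of functors $\cI_{\cC}\to\cE$ over $\PrSM$. It is a functor of $\cC$ by
restriction. Let $\Phi$ be the straightening of $\pi$. Unstraightening
preserves products, and it takes $h^{\cC}$ to $\cI_{\cC}$ and the constant
functor at an $(\infty,2)$-category $\cJ$ to $\cJ\times\PrSM$. So the Yoneda
lemma gives equivalences
\[
\Map(\cJ,\Phi(\cC))\simeq\Map(\cJ\times h^{\cC},\Phi)
\simeq\Map^{\mathrm{cocart}}_{/\PrSM}(\cJ\times\cI_{\cC},\cE)
\]
natural in $\cJ$ and $\cC$. In other words, $\Phi(\cC)$ is naturally the full
sub-$(\infty,2)$-category of $\Gamma(\cC)$ spanned by the functors which send
all edges to cocartesian edges. Its base point is the restriction
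$\sigma|_{\cI_{\cC}}$. Hence
$\SB(\cC)\simeq\End_{\Gamma(\cC)}(\sigma|_{\cI_{\cC}})$ naturally in $\cC$.

Let $t$ be the functor of $(\infty,2)$-categories which sends an arrow in
$\cE$ to the underlying $\infty$-category of its target. Then $P=t\sigma$ is
the functor $\cD\mapsto\cD[\X]$, and the objects $\X$ form a natural
transformation $\ast\to P$. Writing $\Nat$ for $\infty$-categories of natural
transformations, we obtain functors
\begin{align*}
\End_{\Gamma(\cC)}(\sigma|_{\cI_{\cC}})
&\xrightarrow{\,t\,}\Nat(P|_{\cI_{\cC}},P|_{\cI_{\cC}})
\xrightarrow{\X^*}\Nat(\ast,P|_{\cI_{\cC}})\\
&\simeq\lim_{\cD\in\cI_{\cC}}\cD[\X]\simeq\cC[\X].
\end{align*}
Each step is natural in $\cC$, since $t$ and $\X$ are defined before
restricting to $\cI_{\cC}$. For fixed $\cC$, evaluating at the initial object
of $\cI_{\cC}$ shows that the composite is $\ev_{\X}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}]
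We identify $\SB$ with $\SSeq$ by means of $\kappa^{-1}\circ\ev_{\X}$, using
Lemma \ref{lem:ev}. By \eqref{eq:kappa}, the sequences $\iota(c)$ and $F$
correspond to endomorphisms $\phi$ and $\psi$ with $\phi(\X)\simeq i(c)$ and
$\psi(\X)\simeq(iF)\ang{\X}$. Since $\phi i\simeq i$, two applications of
\eqref{eq:preserve} give
\[
\phi\psi(\X)\simeq\phi\bigl((iF)\ang{\X}\bigr)\simeq(iF)\ang{i(c)}
\simeq i(F\ang{c})\simeq\kappa\bigl(\iota(F\ang{c})\bigr).
\]
This is condition ($\ast$).

For $\SH$ we use the identification in Theorem \ref{thm:haug}(1), and we take
$G=\iota(c)$ in Theorem \ref{thm:haug}(2). If $R$ is nonempty, every map
$R\to S$ has a nonempty fiber, so every term of the colimit is initial. If $R$
is empty, the indexing groupoid is $\FB$ and the colimit is $F\ang{c}$. This is
again condition ($\ast$).
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
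Let $T_1$ and $T_2$ be composition products. Proposition \ref{prop:end} gives
equivalences of monoids
\[
T_1^{\simeq}\xrightarrow{\ \simeq\ }\iEnd(A)^{\rev}
\xleftarrow{\ \simeq\ }T_2^{\simeq},
\]
and the resulting equivalence $T_1^{\simeq}\simeq T_2^{\simeq}$ has underlying
map homotopic to the identity of $\SSeq^{\simeq}$. By Proposition
\ref{prop:cores}, it lifts to an equivalence $T_1\simeq T_2$ of monoids in
$\cF$, whose underlying map is homotopic to the identity of $\SSeq$. This is
an equivalence of functors $\PrSM\to\MonCat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Proposition \ref{prop:models} with Theorem \ref{thm:unique}.
\end{proof}

\end{document}
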